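# Three, four and five crossing sets of bands in collective motion with quenched range of interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Vicsek model with quenched range of interaction, agents align within the fixed cells of a square lattice. Simulations of this model have shown two crossing sets of travelling bands, and recent simulations of the standard model have shown three. We study the number of sets analytically, at high density and with a step length proportional to the system size. We prove that crossings of three, four and five sets exist and are stable, all at the same parameter values. A regular star of $K\ge3$ sets is stable only for $K=3$ and $K=5$, in noise windows that are determined exactly. For thin bands we obtain a stability criterion for arbitrary directions. It allows at most three sets, and it restricts the angle between two sets to the range from $67^\circ$ to $130^\circ$.

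## 1. Introduction

Self-propelled agents that align with their neighbours can move collectively. In the Vicsek model [1] the onset of this motion is accompanied by bands, which are dense ordered strips travelling through a disordered gas [2].

Bhattacherjee and Manna [3] replaced the moving interaction zone by the fixed cells of a square lattice. Their simulations showed bands with many wrapping numbers $W(m,n)$, and states in which two sets of bands pass through each other. They left open whether three or more sets can do so. Kürsten and Ihle [4] studied two-set "cross seas" in the standard model and noted that a theory was missing. Duan, Chaté, Mahault and Shi [5] recently obtained stable triple crossings in simulations of the standard model. We know of no report of more than three sets, and of no published stability proof for a crossing.

We use several existing ideas. The kinetic equation is the cell version of Ihle's [6], whose expansion at high density was carried out formally in [7, 8]. Parallel bands and their exact fronts are known in hydrodynamic equations [9, 10]. Averaging over sound waves [11] and reducing the stability of sharp fronts to a matrix [12] are established methods. The new results are the crossings and their stability.

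The model has $\lfloor\rho L^2\rfloor$ agents on an $L\times L$ torus divided into unit cells. Let $\nu$ be the number of agents in a cell and $\Phi$ the direction of their resultant velocity. Each of them is updated by

$$\theta_i\to\Phi+\zeta_i,\qquad \mathbf r_i\to\mathbf r_i+v_0\,e(\Phi+\zeta_i),\tag{1}$$

where $e(\theta)=(\cos\theta,\sin\theta)$ and the $\zeta_i$ are independent and uniform in $[-\eta/2,\eta/2]$.

Put $s_j=\sin(j\eta/2)/(j\eta/2)$. Let $\bar r(\rho)$ be the mean length of a sum of $1+\nu$ independent isotropic unit vectors, where $\nu$ is Poisson with mean $\rho$. We replace $v_0$ and $\eta$ by parameters $\ell$ and $\mu$:

$$\varepsilon=\frac4{3\sqrt\rho},\qquad v_0=\frac{\varepsilon L}{\ell},\qquad s_1\,\bar r(\rho)=1+\frac{\varepsilon^2\mu}8 .\tag{2}$$

The disordered state becomes linearly unstable at $\mu=0$, and larger $\mu$ means weaker noise. The length $\ell$ is the box size measured in front widths.

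With $X=\ell\mathbf r/L$, the mean number of agents per cell and per unit angle is written

$$f(X,\theta)=\frac{\rho+\frac43h(X,\theta)}{2\pi},\qquad Ph=R+\sqrt2\,w\cdot e(\theta).\tag{3}$$

Here $P$ projects on the angular harmonics $0,\pm1$. We identify $Ph$ with $U=(R,w)$, the scaled excess density and momentum. The field $R$ has zero mean. Let $\|h\|_0$ be the sum, over wave vectors $k$, of the $L^2(d\theta/2\pi)$ norms of the Fourier coefficients. It dominates the supremum norm of $U$. The norms $\|h\|_1$ and $\|h\|_*$ carry the weights $1+|k|$ and $1+\min(|k|,1/\varepsilon)$.

Primitive integer vectors $\mathbf n_1,\dots,\mathbf n_K$ are called *independent* if the numbers $|\mathbf n_d|^2$ have distinct square-free parts. Put

$$e_d=\mathbf n_d/|\mathbf n_d|,\qquad k_d=2\pi\mathbf n_d/\ell,\qquad \Lambda_d=\ell/|\mathbf n_d|,\qquad c_{dd'}=e_d\cdot e_{d'}.$$

A *crossing* is a family of fields

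$$R=\sum_du_d(e_d\cdot X-\xi_d),\qquad w=\bar w+\sum_du_d(e_d\cdot X-\xi_d)\,e_d .\tag{4}$$

Each $u_d$ has period $\Lambda_d$ and zero mean, and consists of two plateaus joined by two fronts. The upper plateau is the band and covers a fraction $\varphi_d$ of the period. For $\mathbf n_d=(m,n)$ it has wrapping number $W(|m|,|n|)$. As the phases $\xi_d$ vary, the fields (4) form a torus $\mathcal T$.

Release the agents independently with density (3) and $h=U^0$. By Lemma 1 below, the coarse-grained fields at each time $t$ converge in probability as $L\to\infty$ to deterministic fields $U^t$.

- The crossing is *stable* if there are $C,\delta_0>0$ with the following property. For each $\delta\le\delta_0$ and all large $\rho$, every $U^0$ within $\delta$ of $\mathcal T$ in $\|\cdot\|_1$ gives $U^t$ within $C\delta$ of $\mathcal T$ in $\|\cdot\|_0$, for all $t$.
- It is *unstable* if there is $\delta_0>0$ such that arbitrarily small initial perturbations reach the distance $\delta_0$, for all large $\rho$.

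A stable crossing therefore survives in the agent model for a time that diverges with $L$.

Fix $\mu$. We say that a statement holds *near* given directions if it holds for all independent vectors with sufficiently close directions and with lengths within a factor 2 of each other, once $\ell$ is large. Such vectors exist. By Hecke's theorem [13], the number of integer vectors in a sector whose squared length is a prime below $x$ is asymptotic to a positive multiple of $x/\log x$.

**Theorem 1.**

(a) *Let $K\ge3$ and $\mu>-2$, excluding at most two values of $\mu$ for each $K$. Near the regular star $e_d=e(2\pi d/K)$ there is a crossing with $\bar w$ close to zero and $\varphi_d$ close to $\frac12[1-(1+V)^{-1/2}]$, where $V=(\mu+2)/(2K-2)$. It is stable if*

$$K=3,\ \ -2<\mu<6\qquad\text{or}\qquad K=5,\ \ 0<\mu<2,$$

*and unstable in all other cases. For $K=3$ and $K=5$ only the ends of these windows are excluded.*

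(b) *Let $1.49\le\mu\le1.60$. Near the four directions $\pm e,\pm e'$ with $e\cdot e'=0.55$ there is a stable crossing.*

*In particular, at $\mu=3/2$ stable crossings of three, four and five sets coexist in the same system.*

**Theorem 2 (thin bands).** *For independent vectors define*

$$M_{dd}=6,\qquad M_{dd'}=4+2c_{dd'}+8c_{dd'}^2\quad(d\ne d').$$

*Suppose that $M$ is invertible and that $M^{-1}\mathbf 1$ has positive entries, where $\mathbf 1=(1,\dots,1)$. For small $\mu+2>0$ and large $\ell$ there is a crossing with $\varphi\simeq(\mu+2)M^{-1}\mathbf 1$. It is stable if $M$ is positive definite, and unstable otherwise. Stable examples exist for $K=2,3$, and none exists for $K\ge4$.*

## 2. Description of the dynamical evolution

We pass from the agents to a kinetic map, then to an equation averaged over sound waves, and finally to a finite system for the plateaus.

### The kinetic map

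Let $E_f$ denote expectation over a cell whose angles form a Poisson process of intensity $f(\theta)d\theta$, and let $p_\eta$ be the density of the noise. Define

$$f_{t+1}(X,\theta)=E_{f_t(X-\varepsilon e(\theta),\cdot)}\big[\nu\,p_\eta(\theta-\Phi)\big].\tag{5}$$

**Lemma 1.** *Fix $\rho,\eta,\ell$ with $\varepsilon<\ell/2$, and release the agents independently with a continuous density $f_0$. For each $t$, the measure $L^{-2}\sum_i\delta_{(X_i,\theta_i)}$ converges weakly in probability to $\ell^{-2}f_t\,dX\,d\theta$.*

*Proof.* We prove two statements by induction, writing $\Phi_i$ for the resultant direction in the cell of agent $i$:

- (i) $L^{-2}\sum_i\delta_{(X_i,\Phi_i)}\to\ell^{-2}E_{f_t(X,\cdot)}[\nu\delta_\Phi]\,dX$;
- (ii) the cell average of $\nu^2$ has bounded expectation.

Given the state at time $t$, the agents land independently, each in a given cell with probability $O(1/v_0)$. Let $I_c$ be the conditional mean measure of the angles arriving in cell $c$, and $|I_c|$ its mass. The landing probabilities are dominated by a convolution kernel of bounded mass. Hence $\sum_c|I_c|^2\le C\sum_c\nu_c^2$, which gives (ii) at time $t+1$.

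To identify $I_c$, integrate it against a nonnegative trigonometric polynomial. Replace the cell by a square of fixed side with arbitrary centre $y$, and replace $p_\eta$ by a trigonometric polynomial. As a function of $y$, the result is a finite sum of convolutions.

One factor of each convolution is the sum of $e^{ij\Phi_i}$ over the agents in the square. By (ii) it is bounded in mean square, and by (i) its Fourier coefficients converge. The other factor is a weighted measure on a circle of radius $v_0$. Its Fourier coefficients are Bessel functions of $\varepsilon|k|$ and tend to zero at large $k$. The convolution therefore converges in mean square over $y$, in probability.

Now $p_\eta$ lies between trigonometric polynomials that are arbitrarily close in $L^1$. Also, each cell lies between the squares of sides $1\pm2\delta$ centred at any point within $\delta$ of its centre. These two bounds show that $I_c-f_{t+1}(X_c,\theta)d\theta\to0$ weakly, on average over the cells.

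By Le Cam's inequality [14], the arrivals in any two cells $c,c'$ are within $C(|I_c|+|I_{c'}|)/v_0$, in total variation, of independent Poisson processes. Under the limiting law the resultant of an occupied cell is almost surely nonzero, so $\Phi$ is almost surely continuous. Chebyshev's inequality gives (i) with $\nu$ truncated, and (ii) removes the truncation. The same argument gives the assertion of the lemma, and it covers $t=0$, where the landing probabilities are $O(L^{-2})$. ∎

### High density

Put $y=\varepsilon h$, so that $f=(\rho+\sqrt\rho\,y)/2\pi$, and write $y_j=\int ye^{ij\theta}d\theta/2\pi$. Alignment and noise send $y$ to $\mathcal C(y)$, where

$$\mathcal C_0=y_0,\qquad \mathcal C_j=s_j\rho^{-1/2}E_f[\nu e^{ij\Phi}]\quad(j\ne0).$$

**Lemma 2.** *For large $\rho$, the map $\mathcal C$ is analytic and uniformly bounded on the unit ball of $L^2$, and it commutes with rotations. Moreover:*

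- (i) *Its linear part multiplies $y_{\pm1}$ by $1+\varepsilon^2\mu/8$, and multiplies $y_j$ by $O(\varepsilon)$ uniformly in $|j|\ge2$.*
- (ii) *The coefficient of $y_0y_1$ in $\mathcal C_1$ is $(\frac38+o(1))\varepsilon$.*
- (iii) *The Taylor coefficients of $\mathcal C_1$ and $\mathcal C_2$ converge to those of functions of $y_{\pm1}$ alone. These functions begin with $y_1-\frac14|y_1|^2y_1$ and $-y_1^2/\sqrt\pi$.*

*Proof.* The identity $r=\int_0^\infty(1-J_0(pr))p^{-2}dp$ gives

$$\bar r(\rho)=\int_0^\infty\Big[1-J_0(p)e^{-\rho(1-J_0(p))}\Big]\frac{dp}{p^2}.$$

Laplace's method yields $\bar r\sim\sqrt{\pi\rho}/2$ and $\bar r'/\bar r\sim1/(2\rho)$. Thus $s_1\sqrt\rho\to2/\sqrt\pi$ and $s_2/s_1=\cos(\eta/2)\to-1$. Also $|s_j|\le s_1$.

Let $E_0$ refer to $y=0$. The likelihood ratio $\mathcal L=e^{-\sqrt\rho\,y_0}\prod_i(1+y(\theta_i)/\sqrt\rho)$ is entire in $y$ and satisfies $E_0|\mathcal L|^2=e^{\|y\|^2}$. Likewise $E_0|\nu\mathcal L/\rho|^2$ is bounded on the unit ball. The variables $e^{ij\Phi}1_{\nu>0}$ are orthogonal under $E_0$, so Bessel's inequality gives the uniform bound.

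Differentiating a Poisson expectation amounts to adding one agent. The $j$th multiplier is therefore $s_jE_0[(\nu+1)\cos j\alpha]$, where $\alpha$ is the angle between the added agent and the new resultant. For $j=1$ this equals $s_1\bar r(\rho)$. Replacing $\rho$ by $\rho+\sqrt\rho\,y_0$ gives (ii).

If the old resultant has length $r\ge2$, then $\alpha$ has density

$$\frac1{2\pi}\Big(1+\frac{\cos\alpha}{\sqrt{r^2-\sin^2\alpha}}\Big).$$

Its harmonics of order at least 2 are uniformly $O(r^{-3})$. Esseen's concentration inequality [15] gives $\mathrm{Prob}(r\le x\mid\nu)\le Cx^2/(\nu+1)$ for $x\ge1$. The higher multipliers are thus $O(s_1)$, which proves (i).

For fixed real bounded $y$, the resultant divided by $\sqrt\rho$ converges in law to $y_1+\mathsf g$, with $\mathsf g$ a standard complex Gaussian. For real $y_1$,

$$Ee^{ij\arg(y_1+\mathsf g)}=e^{-y_1^2}E\,I_j(2y_1|\mathsf g|),$$

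where $I_j$ is the modified Bessel function. For $j=1$ this begins with $\frac{\sqrt\pi}2y_1(1-y_1^2/4)$, and for $j=2$ with $y_1^2/2$. Vitali's theorem now gives (iii). ∎

Let $E(s)$ be the group of the wave equation $\partial_sR=-\nabla\cdot w$, $\partial_sw=-\nabla R$. Its eigenmodes are *sound modes*, of frequency $\pm|k|$, and *shear modes*, of frequency zero. Put

$$\mathcal F=(\mu+3R-|w|^2)w,\qquad \mathcal N(U)=\Big(0,\ \Delta w+\mathcal F+g\nabla\cdot\big(w\otimes w-\tfrac12|w|^2I\big)\Big),$$

with $g=\sqrt{32/\pi}$. The *averaged equation* is

$$\partial_T\,\mathcal U=\lim_{s_*\to\infty}\frac1{s_*}\int_0^{s_*}E(-s)\,\mathcal N(E(s)\,\mathcal U)\,ds .\tag{6}$$

It retains the terms whose frequencies match. Sound modes are damped at the rate $k^2/2$ and shear modes at the rate $k^2$. The remaining terms form a polynomial that is bounded from $\|\cdot\|_1$ to $\|\cdot\|_0$. Equation (6) is therefore a semilinear parabolic equation in the sense of [16].

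**Lemma 3.** *Let $\rho\to\infty$, with $\|h^0\|_*$ bounded and with the Fourier coefficients of $U^0$ converging to those of $\mathcal U(0)$. Suppose that $\mathcal U$ solves (6) on $[0,T_1]$. With $T=\varepsilon^2t/8$,*

$$U^t-E(\varepsilon t/\sqrt2)\,\mathcal U(T)\to0$$

*uniformly on $[0,T_1]$ in $\|\cdot\|_0$, and uniformly on $[T_1/2,T_1]$ in $\|\cdot\|_*$. Moreover $\|h^{t+1}\|_*\le\|U^t\|_*+O(\varepsilon)$.*

*Proof.* The map (5) reads $h\mapsto S\varepsilon^{-1}\mathcal C(\varepsilon h)$, where $S$ multiplies the $k$th Fourier coefficient by $e^{-i\varepsilon k\cdot e(\theta)}$. All our weights are submultiplicative, so the Taylor bounds of Lemma 2 hold in these norms.

Suppose that $\|h^t\|_*\le B$. Then $\varepsilon^{-1}\mathcal C(\varepsilon h^t)=U^t+O(\varepsilon)$ in $\|\cdot\|_*$, which gives the last assertion. Since $\|(S-1)y\|_0\le2\varepsilon\|y\|_*$, the higher harmonics of $h^{t+1}$ are $O(\varepsilon)$ in $\|\cdot\|_0$. From the second step on, Lemma 2 and rotation invariance therefore give

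$$\varepsilon^{-1}\mathcal C(\varepsilon h)=U+\frac{\varepsilon^2}8\big[(0,\mathcal F)+o(1)\big]+\varepsilon W,\qquad PW=0,\quad\|W\|_*=O(1).$$

Up to $o(1)$, the term $W$ consists of the harmonic $W_2=-h_1^2/\sqrt\pi$ and its conjugate. Both errors $o(1)$ refer to $\|\cdot\|_0$. It follows that

$$U^{t+1}=PSP\,U^t+\frac{\varepsilon^2}8N^t,\qquad \|N^t\|_0=O(1).$$

Each Fourier coefficient of $N^t$ differs by $o(1)$ from that of $\mathcal N(U^t)-(0,\Delta w^t)$. The term containing $g$ comes from $\varepsilon P(S-1)W$.

In the components $(R,w_\parallel,w_\perp)$, and with Bessel functions evaluated at $p=\varepsilon|k|$,

$$PS_kP=\begin{pmatrix}J_0&-i\sqrt2J_1\\-i\sqrt2J_1&J_0-J_2\end{pmatrix}\oplus(J_0+J_2).$$

For small $p$ the eigenvalues are $\exp(\mp ip/\sqrt2-p^2/16+O(p^3))$ and $\exp(-p^2/8+O(p^4))$. The eigenvectors are within $O(p)$ of those of $E$.

For $p$ bounded away from zero the norm of this matrix is uniformly below 1. Indeed, $e^{-ip\cos\theta}$ times a nonzero trigonometric polynomial is never a trigonometric polynomial, and the Bessel functions vanish at infinity. Hence $\|(PS_kP)^t\|\le Ce^{-ct\min(p^2,1)}$.

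Duhamel's formula now gives $\|U^t\|_*\le C\|U^0\|_*+C(B)(\sqrt T+T+\varepsilon)$. The assumed bound thus persists for a time that depends only on the initial bound. The same formula bounds the contribution of $|k|>k_*$ to $\|U^t\|_*$ by $C/k_*$, for $T$ bounded away from zero. The contribution to $\|U^t\|_0$ is $O(1/k_*)$ at all times.

After the fast phases are removed, each coefficient is asymptotically equicontinuous in $T$. Along a subsequence all coefficients converge, the terms with mismatched frequencies average to zero, and the limit solves (6) in integral form. Uniqueness gives convergence of the whole sequence. Finitely many repetitions cover $[0,T_1]$. ∎

### Bands and their plateaus

Square roots of distinct square-free integers are linearly independent over the rationals. Frequencies in (6) must therefore match separately in each square-free class. This has two consequences.

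First, (6) commutes with the isometric flow that applies $E(s)$ to a single class. For independent vectors these flows shift the phases $\xi_d$ separately. A crossing whose profiles travel rigidly is thus a torus of equilibria in a suitable moving frame.

Second, the space $Y$ of all fields (4), with arbitrary periodic profiles, is invariant. A product of its modes has frequency $\sum_d j_d|k_d|$, which is the frequency of a mode only if at most one $j_d$ is nonzero. On $Y$ the average in (6) is an average $\langle\cdot\rangle$ over independent phases.

Put $x_d=\bar w\cdot e_d$, $V_d=\langle u_d^2\rangle$, $z_d=u_d+x_d-1$ and $\mathsf N_{dd'}=1+2c_{dd'}^2$. The projection of a force on a sound mode is half of its longitudinal component. Expanding $\mathcal F$ therefore gives

$$\partial_T\bar w=\Big(\mu-|\bar w|^2-\sum_dV_d\Big)\bar w+\sum_d\big(3V_d-2x_dV_d-\langle u_d^3\rangle\big)e_d,\tag{7}$$

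$$2\partial_Tz_d=z_d''+g(z_d+1)z_d'+H_dz_d-z_d^3+G_d,\tag{8}$$

$$H_d=\mu+3-3x_d-|\bar w|^2+x_d^2-\sum_{d'\ne d}\mathsf N_{dd'}V_{d'} .\tag{9}$$

Here $G_d(T)$ is the spatial constant that maintains $\langle z_d\rangle=x_d-1$.

Suppose that $z_d$ takes just two values $(D_d\pm A_d)/2$, the larger on a fraction $\varphi_d$ of the period. Then

$$V_d=A_d^2\varphi_d(1-\varphi_d),\qquad D_d=2x_d-2+A_d(1-2\varphi_d),$$

and $\langle u_d^3\rangle=V_d(D_d-2x_d+2)$. Dropping the spatial derivatives in (8) gives the *plateau system*

$$\partial_T\bar w=\Big(\mu-|\bar w|^2-\sum_dV_d\Big)\bar w+\sum_dV_d(1-D_d)e_d,\qquad 2\partial_TA_d=A_d\Big(H_d-\frac{A_d^2+3D_d^2}4\Big).\tag{10}$$

An *equilibrium* is a stationary point of (10) at which every $D_d$ vanishes. Let $\mathcal J$ be the Jacobian of (10) at fixed $\varphi$. If $\mathcal J$ is invertible, the stationary values of $(\bar w,A)$ are functions of $\varphi$, and we define

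$$\mathcal M=-\,\partial D/\partial\varphi .$$

The matrix $\mathcal J$ governs the heights of the bands, and $\mathcal M$ governs the slower motion of their edges.

**Proposition 4.** *Consider an equilibrium with $A_d>0$ and $0<\varphi_d<1$, at which $\mathcal J$ and $\mathcal M$ are invertible. For large $\ell$, equations (7)–(9) have a rigidly travelling crossing whose plateaus converge to this equilibrium.*

(a) *Suppose that all eigenvalues of $\mathcal J$ have negative real part and that $\mathcal M+\mathcal M^T$ is positive definite. Then the linearization on $Y$, modulo shifts, has its spectrum in $\mathrm{Re}\,\sigma<0$.*

(b) *If $\mathcal J$ or $-\Gamma\mathcal M$ has an eigenvalue with positive real part, so does the linearization. Here $\Gamma$ is diagonal, and $\Gamma_{dd}/|\mathbf n_d|$ is a positive continuous function of $A_d$.*

*Proof.* We omit the index $d$ where possible.

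*Step 1: one front.* Remove the term $gz'$ by a change of frame, and take $H=b^2$, $G=0$. Equation (8) has the standing fronts

$$Z=b\tanh(\kappa b\xi),\qquad 2\kappa^2-g\kappa=1.$$

The two roots $\kappa$ have opposite signs, so one front rises and the other falls. The linearization is $\mathsf L\psi=\psi''+g(Z\psi)'+(b^2-3Z^2)\psi$. It annihilates $Z'$, and its adjoint annihilates the positive even function $\chi=\mathrm{sech}^{1/\kappa^2}(\kappa b\xi)$.

Let $\mathrm{Re}\,\sigma\ge0$. On a plateau $Z=\pm b$, the equation $\mathsf L\psi=2\sigma\psi$ has no nonzero bounded solution. At a front, a bounded solution therefore decays. Multiplication by $\exp(\frac g2\int Z)$ turns it into a bound state of a Schrödinger operator, whose ground state corresponds to the nodeless function $Z'$. Hence $\sigma=0$ and $\psi\propto Z'$.

*Step 2: two fronts.* On a circle of length $\Lambda$, let $Z$ be glued from a rising front at $0$ and a falling front at $\varphi\Lambda$. Write $Z'=Z_++Z_-$, with the two parts supported near the respective fronts, and cut off $\chi_\pm$ in the same way. Let $\mathsf L$ be the linearization at any profile and speed that differ from these by amounts exponentially small in $\Lambda$. For bounded $\sigma$ with $\mathrm{Re}\,\sigma\ge0$, we claim that

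$$(2\sigma-\mathsf L)\psi+l_+Z_++l_-Z_-=Q,\qquad\int\chi_\pm\psi=0\tag{11}$$

has a unique solution, with $\|\psi\|_\infty+|l_+|+|l_-|\le C\|Q\|_\infty$.

If the bound fails, there are normalized solutions with $Q\to0$ as $\Lambda\to\infty$. Pairing with $\chi_\pm$ gives $l_\pm\to0$. Centre the coordinate at a maximum of $|\psi|$ and pass to the limit. The result is a nonzero bounded solution, either on a plateau or at a front with $\int\chi\psi=0$. Step 1 excludes both. The Fredholm alternative then gives solvability.

For $Q=\alpha Z+\beta$ with constants $\alpha,\beta$, the same limits show that

$$\psi\to\frac{\beta\pm b\alpha}{2\sigma+2b^2}\ \text{ away from the fronts},\qquad l_\pm\to\beta\,\frac{\int\chi_\pm}{\int\chi_\pm Z_\pm}.\tag{12}$$

The constant $\alpha$ drops out of $l_\pm$ because each front is odd and $\chi$ is even. The last ratio is positive for the rising front and negative for the falling one.

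*Step 3: existence.* Seek $z=Z+\psi$, a speed $v$ and a constant $G$ such that

$$z''+(v+gz)z'+b^2z-z^3+G=0,\qquad\int\chi_\pm\psi=0.$$

The linear part is (11) at $\sigma=0$, with $l_+=l_-=-v$ and with $G$ included in $Q$. The opposite signs in (12) make it invertible in $(\psi,v,G)$, uniformly in $\Lambda$. The residual of $Z$ is exponentially small. The contraction principle thus gives an exponentially small solution, continuous in $(b,\varphi)$.

It remains to choose $(\bar w,b_d,\varphi_d)$ so that (7) vanishes, $H_d=b_d^2$ and $\langle z_d\rangle=x_d-1$. As $\ell\to\infty$ these equations converge locally uniformly to the equilibrium equations, with $A_d=2b_d$. The limiting Jacobian determinant is a nonzero multiple of $\det\mathcal J\det\mathcal M$. Brouwer's degree gives a solution.

*Step 4: spectrum.* The profiles are uniformly bounded in $C^1$. An energy estimate with the normalized averages $\langle\cdot\rangle$ therefore bounds all eigenvalues with $\mathrm{Re}\,\sigma\ge0$, uniformly in $\ell$.

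Modulo shifts, the eigenvalue equation for $\delta z$ is

$$(2\sigma-\mathsf L)\delta z=\alpha z+\beta+\tau z',$$

where $\alpha=\delta H$, $\beta=\delta G$ and $\tau$ is free. Subtracting a shift, we may write $\delta z=\psi-\Lambda\,\delta\varphi\,Z_-$ with $\int\chi_\pm\psi=0$. Up to exponentially small terms this is (11), with $l_+=-\tau$ and $l_-=-\tau-2\sigma\Lambda\,\delta\varphi$.

By (12), the moments of $z$ vary as those of a two-valued profile with

$$\delta A=\frac{b\alpha}{\sigma+b^2},\qquad\delta D=\frac\beta{\sigma+b^2}$$

and with fraction changed by $\delta\varphi$. Subtracting the two relations for $l_\pm$ shows that $\sigma\Lambda\,\delta\varphi$ equals a positive multiple of $\beta$, up to $o(1)$. The constraint on $\langle z\rangle$ expresses $\delta D$ through $\delta\varphi$ and $\mathbf y=(\delta\bar w,\delta A)$. The eigenvalue problem is thus equivalent to a finite system

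$$\sigma\mathbf y=\mathcal J\mathbf y+\mathcal J_\varphi\delta\varphi+o(1),\qquad \sigma\ell\,\delta\varphi_d=\Gamma_{dd}\Big(1+\frac\sigma{b_d^2}\Big)\delta D_d+o(1).\tag{13}$$

Here $\mathcal J_\varphi$ is the derivative of (10) with respect to $\varphi$. The errors are linear forms in $(\mathbf y,\delta\varphi)$, analytic in $\sigma$ and uniformly small.

Take a convergent sequence of eigenvalues with $\mathrm{Re}\,\sigma\ge0$ as $\ell\to\infty$, and normalize the eigenvectors. If the limit is nonzero, then $\delta\varphi\to0$ and the limit is an eigenvalue of $\mathcal J$. If it is zero, then $\delta D=-\mathcal M\delta\varphi+o(1)$, and $\sigma\ell$ accumulates at an eigenvalue of $-\Gamma\mathcal M$. The hypotheses of (a) exclude both cases.

Conversely, the suitably normalized determinant of (13) converges to $\det(\sigma-\mathcal J)$ for fixed $\sigma$ in the open right half-plane. For fixed $s=\sigma\ell$ it converges to a nonzero multiple of $\det(s+\Gamma\mathcal M)$. Hurwitz's theorem gives (b). ∎

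### Perturbations in all other directions

**Proposition 5.** *Suppose that $\bar w=0$, $D_d=0$ and $V_d=V\ge0$ for all $d$. Put*

$$b=\sqrt{1+V},\qquad q=KV-\mu,\qquad a=\min_{|\mathbf t|=1}\Big[q+2V\sum_d(e_d\cdot\mathbf t)^2\Big].$$

*Assume that $a>0$ and*

$$a\,[a-6(b-1)^2]>5.1\,K(b-1)^2.\tag{14}$$

*Then, for nearby directions and equilibria and for large $\ell$, the linearization of (6) modulo $Y$ has its spectrum in $\mathrm{Re}\,\sigma<0$.*

*Proof.* Label a sound mode by a unit vector $e'$ and a real number $\omega\ne0$. Its wave vector is $\omega e'$, its frequency is $\omega$, and its amplitudes are $\delta R=\zeta$, $\delta w=\zeta e'$.

The crossing changes the wave vector of a perturbation by $\sum j_dk_d$ and its frequency by $\sum j_d|k_d|$. At most two of the $j_d$ are nonzero, since the nonlinearity is cubic.

Suppose that exactly one $j_d$ is nonzero. The identity

$$|\omega''e''-\omega'e'|^2=(\omega''-\omega')^2+2\omega'\omega''(1-e'\cdot e'')$$

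shows that two sound modes can couple only inside $Y$. The other possibility couples a sound mode with $\omega=j|k_d|$ to the shear mode with wave vector $\mathbf p=\omega(e'-e_d)$. We call the sound mode a *partner* of $\mathbf p$. A given $\mathbf p\ne0$ has at most one partner for each $d$, because $|\mathbf p+jk_d|=|jk_d|$ determines $j$. By independence, a sound mode is a partner of at most one shear mode.

If two of the $j_d$ are nonzero, independence forces both coupled modes to be partners of the same $\mathbf p$, or both to lie in $Y$. The modes outside $Y$ therefore split into isolated sound modes, and finite blocks consisting of one shear mode and its partners.

The linearized force is

$$\delta\mathcal F=(\mu+3R-|w|^2)\delta w+3w\,\delta R-2w(w\cdot\delta w).$$

For a shear mode the diagonal entry has real part at most $-a$, and for a sound mode at most $-a/2$. The term containing $g$ and the moving frame add only imaginary diagonal terms. The isolated modes therefore decay.

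Consider a block with shear amplitude $\zeta_0$, polarization $\mathbf t\perp\mathbf p$, and partner amplitudes $\zeta_d$ with directions $e_d'$. The vector $e'_d$ is the reflection of $e_d$ about $\mathbf t$. Put $\tau_d=\mathbf t\cdot e_d$ and $c_d=e_d\cdot e_d'=2\tau_d^2-1$.

On the plateaus $u_d^2=2u_d+V$. If $\hat u_d$ is the relevant Fourier coefficient of $u_d$, that of $u_d^2$ is therefore $2\hat u_d$. Also $|\hat u_d|\le A\varphi=b-1$. After absorbing the phases of the $\hat u_d$ in the amplitudes, the off-diagonal terms are

$$\begin{aligned}\partial_T\zeta_0&:\quad\sum_d4(1-c_d)\tau_d|\hat u_d|\,\zeta_d,\\ 2\partial_T\zeta_d&:\quad(1-4c_d)\tau_d|\hat u_d|\,\zeta_0-2\sum_{d'\ne d}(1+2c_dc_{d'})|\hat u_d||\hat u_{d'}|\,\zeta_{d'}.\end{aligned}$$

The fronts change these entries by $o(1)$, uniformly over all blocks. So does the term containing $g$, because $|\mathbf p|\le2|jk_d|$ and $|jk_d||\hat u_d|=O(1/\ell)$.

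If the term $d'=d$ is included, the last sum defines a negative semidefinite form. The correction for including it is at most $6(b-1)^2|\zeta_d|^2$. Furthermore,

$$|(5-8c_d)\tau_d|=|\tau_d(13-16\tau_d^2)|<4.511.$$

Up to the $o(1)$ errors, half the time derivative of $|\zeta_0|^2+2\sum|\zeta_d|^2$ is thus at most

$$-a|\zeta_0|^2-[a-6(b-1)^2]\sum_d|\zeta_d|^2+4.511\,(b-1)|\zeta_0|\sum_d|\zeta_d|.$$

Since $4.511^2/4<5.1$, this form is negative definite under (14). The margin is uniform over blocks, so it survives small changes of the directions and of the equilibrium. ∎

### Return to the agents

Suppose that Propositions 4(a) and 5 both apply. In the moving frame the linearization of (6) is sectorial with compact resolvent. Modulo the tangent space of $\mathcal T$, its spectrum lies in the open left half-plane. For a large time $T_1$, the linear flow therefore shrinks the distance to the tangent space by a factor 8.

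Nonlinear errors are quadratic, and all points of $\mathcal T$ are equivalent under isometries. Hence a solution of (6) that starts within a small distance $\delta$ of $\mathcal T$ stays within $C\delta$ until time $T_1$, and is then within $\delta/4$.

Now consider kinetic states that satisfy

$$\mathrm{dist}_*(U,\mathcal T)\le\delta,\qquad\|h\|_*\le1+\max_{\mathcal T}\|\cdot\|_1.$$

Any sequence of such states with $\rho\to\infty$ has a subsequence to which Lemma 3 applies. By Fatou's lemma its limit is within $\delta$ of $\mathcal T$ in $\|\cdot\|_1$. The group $E(s)$ preserves $\mathcal T$ and all the norms.

It follows that, for all large $\rho$, every such state satisfies the same two bounds after $\lfloor8T_1/\varepsilon^2\rfloor$ steps. In between it stays within $2C\delta$ of $\mathcal T$ in $\|\cdot\|_0$. Iterating this statement and applying Lemma 1 proves stability.

If Proposition 4(b) applies instead, the unstable manifold [16] contains a point outside $\mathcal T$ whose backward orbit converges to $\mathcal T$. Applying Lemma 3 to initial data on this orbit proves instability.

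## 3. Results

### Sets of equal width

Suppose that $\sum_de_d=0$, that all rows of $\mathsf N$ have the same sum $N_0$, and that $\mathsf N$ commutes with $\mathsf C=(c_{dd'})$. Then (10) has the equilibrium

$$\bar w=0,\qquad V=\frac{\mu+2}{N_0-2},\qquad A=2\sqrt{1+V},\qquad 1-2\varphi=\frac2A .$$

Write $q=KV-\mu$ as before. At fixed $\varphi$ we have $\delta V=2V\delta A/A$ and $\delta D=2\delta x+2\delta A/A$. Equation (9) gives $\delta H=(3-\mathsf N)\delta V-3\delta x$. The linearization of (10) is therefore

$$\partial_T\delta x=-(q+2V\mathsf C)\delta x,\qquad\partial_T\delta A=-[1+V(\mathsf N-2)]\delta A-\tfrac32A\,\delta x,$$

where $\delta x$ lies in the range of $\mathsf C$.

When $\varphi$ varies and (10) remains stationary, we use the identity $A^2=4V+(D-2x+2)^2$ and find

$$\delta D=(2-\mathsf N)\delta V-\delta x,\qquad q\,\delta x=\mathsf C(\delta V-V\delta D),\qquad\delta\varphi=\frac2{A^3}(\delta V-V\delta D+2V\delta x).$$

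Take a common eigenvector of $\mathsf C$ and $\mathsf N$, with eigenvalues $\gamma_1$ and $\gamma_2$. These relations show that it is an eigenvector of $\mathcal M$, with eigenvalue

$$\frac{A^3}2\,\frac{\gamma_1+q(\gamma_2-2)}{(q+2V\gamma_1)\,[1+V(\gamma_2-2)]}.$$

When $\gamma_1=0$ the common factor $q$ is cancelled. In particular $\mathcal M$ is symmetric. The hypotheses of Proposition 4(a) hold exactly when every pair $(\gamma_1,\gamma_2)$ satisfies

$$1+V(\gamma_2-2)>0\quad\text{and}\quad\begin{cases}\gamma_2>2&\text{if }\gamma_1=0,\\ q+2V\gamma_1>0,\ \ \gamma_1+q(\gamma_2-2)>0&\text{if }\gamma_1>0.\end{cases}\tag{15}$$

If none of these quantities is zero and one inequality fails, then either $\mathcal J$ is unstable or $\mathcal M$ has a negative eigenvalue. In the second case $\Gamma\mathcal M$ also has one, since it is similar to $\Gamma^{1/2}\mathcal M\Gamma^{1/2}$.

The equilibrium persists for nearby directions by the implicit function theorem. The conclusions persist too. For the instability this uses the bound on the ratios of the $|\mathbf n_d|$, which keeps $\Gamma$ in a compact set up to scale.

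For a regular star, $\mathsf C$ and $\mathsf N$ are circulant, with entries $\cos\vartheta$ and $2+\cos2\vartheta$ at angular separation $\vartheta$. Here $q=2-(K-2)V$, and $q+2V\gamma_1=2+2V>0$ whenever $\gamma_1>0$. Table I lists the eigenvalue pairs.

**Table I.** Crossings with sets of equal width.

| Directions | Pairs $(\gamma_1,\gamma_2)$ | $V$ | Stable for |
|---|---|---|---|
| Star, $K=3$ | $(0,6),\ (\frac32,\frac32)$ | $(\mu+2)/4$ | $-2<\mu<6$ |
| Star, $K=4$ | $(0,8),\ (0,4),\ (2,0)$ | $(\mu+2)/6$ | none |
| $\pm e,\pm e'$ with $e\cdot e'=0.55$ | $(0,9.21),\ (0,2.79),\ (0.9,0),\ (3.1,0)$ | $(\mu+2)/7.21$ | at least $1.49\le\mu\le1.60$ |
| Star, $K=5$ | $(0,10),\ (0,\frac52),\ (\frac52,0)$ | $(\mu+2)/8$ | $0<\mu<2$ |
| Star, $K\ge6$ | $(0,2K),\ (0,\frac K2),\ (\frac K2,0),\ (0,0)$ | $(\mu+2)/(2K-2)$ | none |

### Three and five sets

For $K=3$, the pair $(\frac32,\frac32)$ requires $1-V/2>0$ and $(1+V)/2>0$. Thus (15) is equivalent to $V<2$, that is, to $\mu<6$.

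For $K=5$, the pair $(\frac52,0)$ requires $1-2V>0$ and $6V-\frac32>0$. The other pairs impose no condition. Thus (15) is equivalent to $\frac14<V<\frac12$, that is, to $0<\mu<2$.

In both cases $a=2b^2$ and $b\le\sqrt3$. Since $(b-1)^2<0.18\,b^2$, the left side of (14) exceeds $1.84\,b^4$. Since $(b-1)^2\le b^4/16$, the right side is below $1.6\,b^4$. Both stars are therefore stable throughout these windows.

### Four sets

For the square star, the pair $(2,0)$ requires both $1-2V>0$ and $2-2q=-2(1-2V)>0$. These conditions are incompatible, so the star is unstable for $V\ne\frac12$.

Now take the directions $e,e',-e,-e'$ with $c=e\cdot e'$. The common eigenvectors are $(1,1,1,1)$, $(1,-1,1,-1)$ and $(1,\pm1,-1,\mp1)$. Their pairs are $(0,8+4c^2)$, $(0,4-4c^2)$ and $(2\pm2c,0)$.

For $c=0.55$ we have $q=2-3.21V$, and (15) reduces to $V<\frac12$ and $q<0.45$. This is the range $155/321<V<1/2$, which contains the values of $V$ for $1.49\le\mu\le1.60$.

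In this range $a=2-1.41V>1.295$ and $(b-1)^2<0.0506$. The left side of (14) exceeds $1.28$ and the right side is below $1.04$. The crossing is stable.

### Six or more sets

For a star with $K\ge6$, the eigenvector $\cos(6\pi d/K)$ has the pair $(0,0)$. If $V>\frac12$, the heights of the bands are unstable. If $V<\frac12$, their widths are unstable.

For $K\ge5$, the quantities in (15) can vanish only at $V=\frac12$ and at $q=K/4$. These give the excluded values of $\mu$. This completes the proof of Theorem 1. ∎

### Thin bands

For arbitrary directions, (10) has the equilibrium $\mu=-2$, $\varphi=0$, $\bar w=0$, $A_d=2$. At this point $\mathcal J$ is triangular, with eigenvalues $-2$ and $-1$. To first order in $\varphi$ and $\mu+2$, stationarity of (10) gives

$$V_d=4\varphi_d,\qquad\bar w=2\sum_d\varphi_de_d,\qquad A_d-2=\mu+2-3x_d-4\sum_{d'\ne d}\mathsf N_{dd'}\varphi_{d'}.$$

Hence, to the same order,

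$$D_d=2x_d+(A_d-2)-4\varphi_d=\mu+2-(M\varphi)_d .$$

The implicit function theorem gives the equilibrium of Theorem 2, with $\mathcal M\to M$ as $\mu\to-2$. Condition (14) holds at $V=0$, where $a=2$. Propositions 4 and 5 then give the stated criterion.

A $2\times2$ principal minor of $M$ is positive exactly when $4c^2+c<1$. The angle between the two sets must therefore lie between

$$\arccos\frac{\sqrt{17}-1}8\approx67.0^\circ\qquad\text{and}\qquad\arccos\frac{-\sqrt{17}-1}8\approx129.8^\circ.$$

For $K=2$ this condition is also sufficient. An example is the pair $(1,0)$, $(1,3)$.

Suppose that four directions have all mutual angles above $67^\circ$. Two of them that are not cyclic neighbours then make an angle above $134^\circ$. So $M$ is never positive definite for $K\ge4$.

For $K=3$ take $(1,0)$, $(-1,2)$ and $(-2,-3)$, whose squared lengths are $1$, $5$ and $13$. To three decimals, $M_{12}=4.706$, $M_{13}=5.352$ and $M_{23}=4.977$. The matrix $M-5\,\mathbf 1\mathbf 1^T$ is strictly diagonally dominant with unit diagonal, so $M$ is positive definite. The vector $M^{-1}\mathbf 1$ is a positive multiple of approximately $(1.19,1.36,0.61)$. Thus $W(1,0)$, $W(1,2)$ and $W(2,3)$ form a stable triple crossing. This completes the proof of Theorem 2. ∎

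## 4. Summary

The question raised in [3] has a positive answer at high density and large step length. Three sets of bands can cross stably, and so can four and five. The four- and five-set patterns go beyond the triple crossings observed in [5]. They require bands of finite width, since the thin crossings of Theorem 2 have at most three stable sets. The five-fold star becomes stable at $\mu=0$, just where the disordered state loses stability. The crossings of Theorem 1 have almost no net momentum, so the global order parameter barely distinguishes them from the gas.

The order of limits restricts these results. The box size $\ell$ is fixed first, the density is then taken large, and $L\to\infty$ comes last, with $v_0$ proportional to $L$. We prove nothing at the values $\rho=1$, $v_0=1/2$ simulated in [3]. Nor do we treat $\ell\to\infty$ at fixed density, where Ref. [5] reports further instabilities. Finally, six or more sets have been excluded only for regular stars and for thin bands. Whether five is the maximum over all irregular crossings remains open.
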